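\documentclass[12pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\title{A Sharp ``Law of One Price'' in Random Assignment Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hassidim and Romm showed that in a random assignment game with i.i.d.\ bounded productivities, every core allocation pays agents on the same side within $O(\log^2 n/n)$ of each other. Under their assumptions we find the limiting distribution of the largest such gap over the whole core, for both sides of the market and every degree of imbalance. In a balanced market with uniform productivities, $n$ times the gap, minus $2\log n+\log\log n$, converges to a sum of two independent Gumbel variables. We also prove a bound that holds for every bounded distribution, and use it to characterize the distributions, bounded or not, for which the gaps vanish.
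\end{abstract}

\section{Introduction}

Competition should equalize the salaries of interchangeable workers. When each firm-worker pair has its own productivity, no two workers are exactly interchangeable, and the question becomes how far apart competition allows their salaries to be.

\citet{hr2014} posed this question in the assignment game of \citet{ss1971}, with $n$ firms, $m=n+k$ workers, and i.i.d.\ productivities having a continuous positive density $g$ on $[0,1]$. They proved that, with probability $1-O(1/n)$, no core allocation separates two salaries or two profits by more than $O(\log^2n/n)$. They conjectured that the correct order is $\log n/n$.

Our main result determines the largest gap up to its random fluctuations, and identifies their law. To first order, the gap on either side of the market is
\[
\frac{\log n+\log\frac{m}{k+1}}{g(1)\,m},
\]
whatever the sequence $k=k(n)$. The two sides differ at the second order. Profits always carry an additional $\log\log n$ in the numerator, while salaries carry it only in an exactly balanced market. A single extra worker removes it.

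Our second result drops all regularity assumptions. For any bounded distribution, the gaps are at most twice the length of a top interval of probability $C\log n/m$. It follows that the approximate law of one price holds for all bounded distributions, and for an explicit class of unbounded ones.

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states and proves the two theorems. Section~\ref{sec:applications} applies them to the division of surplus and to unbounded distributions, and Section~\ref{sec:conclusion} lists what remains open.

\section{Related Work}\label{sec:related}

For balanced markets with uniform productivities, bounds of order $\log n/n$ come from the alternating-path estimates of \citet{fs2007}, and we regard that order as known. A later version of the paper of Hassidim and Romm \citep{hr2015} adds firm and worker qualities. \citet{kss2014} bound the size of the core in a different model, with finitely many types.

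The sharpest earlier results concern a single core allocation. For exponential costs, \citet{nps2005} showed that the ordered optimal values obtained by deleting one column have independent exponential increments. These increments are the spacings of the worker-optimal salaries in an unbalanced market, so their theorem yields the exponential-cost analogue of part 2 of Theorem~\ref{th:limit} for $k\ge1$. For balanced uniform markets, \citet{mordant2026} showed that the shortest-path dual solution with a random root has asymptotically independent exponential spacings. Its range is therefore $(2\log n+O(1))/n$, and its empirical law is the logistic law of \citet{aldous2001}. Theorem~\ref{th:limit} shows that the maximum over the core is larger by $\log\log n/n$. Finding this maximum, and the largest profit gap in any market, requires comparing the dual solutions of all roots at once. That is the main task of this paper.

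Our starting point, Claim~\ref{cl:dirichlet}, uses the change of variables along a tree of tight edges, as in \citet{mordant2026} and \citet{dambrosio2026}. A Dirichlet law of the same kind appears in \citet{xu2026} for transport problems with independent sources. We claim no novelty for this step, and include a proof of the form we need. Recovering prices from choice probabilities is a standard idea in discrete choice \citep{hm1993}.

\section{Model and Notation}\label{sec:model}

A market $M$ has $n$ firms and $m=n+k$ workers, where $k=k(n)\ge0$. We write $i,i'$ for firms, $j,l$ for workers, and $a,b$ for agents of either kind. The productivities $\alpha_{ij}$ are i.i.d.\ with distribution $G$ on $[0,1]$. A \textbf{core allocation} consists of a matching $\mu$, profits $u\ge0$ and salaries $v\ge0$ such that $u_i+v_j\ge\alpha_{ij}$ for all pairs, with equality for matched pairs, and unmatched agents get zero. Let $D^F$ and $D^W$ be the largest values of $u_i-u_{i'}$ and of $v_j-v_l$, over all agents and all core allocations. A bar denotes an average, as in $\bar v=\frac1m\sum_jv_j$, and whp means with probability tending to one.

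It is convenient to use \textbf{costs} $c_{ij}=1-\alpha_{ij}$ and \textbf{outlays} $h_i=1-u_i$. For any nonnegative cost matrix, fix a cheapest matching $\mu$ that covers all firms. An \textbf{equilibrium} is a vector $z=(h,v)$ with $h_i\le c_{ij}+v_j$ for all pairs and equality on $\mu$. If $k\ge1$ we also require $v\ge0$, with equality for unemployed workers. By duality, the set of equilibria does not depend on the choice of $\mu$, and any matching of all firms that supports such a vector is cheapest.

Core payoffs are the equilibria with $v\ge0$ and $h\le1$. When costs are at most $1$, every equilibrium satisfies these conditions, after a common shift to $\min v=0$ if $k=0$. Hence $D^F$ and $D^W$ are maxima over all equilibria, which also defines them for unbounded costs.

Form a digraph with arcs $i\to j$ of length $c_{ij}$, arcs $\mu(i)\to i$ of length $-c_{i\mu(i)}$, and an arc of length zero from each unemployed worker to each worker. Up to a shift, equilibria are the vectors for which every arc $a\to b$ has length at least $z_a-z_b$. The difference is the \textbf{slack} of the arc, and an arc without slack is \textbf{tight}. The shortest-path distance therefore satisfies
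\[
d(a,b)=\max\{z_a-z_b: z\text{ an equilibrium}\}.
\]
Put $R_a=\max_i d(a,i)$, so that $D^F=\max_iR_i$. We use four elementary facts.

\begin{itemize}
\item[(E1)] If a matched pair is deleted, each equilibrium restricts to an equilibrium of the remaining market.

\item[(E2)] If $k\ge1$, the largest (\textbf{worker-optimal}) equilibrium is the one in which each agent has a tight path to an unemployed worker. For any $k$, the smallest equilibrium with $v\ge0$ (\textbf{firm-optimal}) is the one in which each agent is reached by a tight path from a worker with zero salary.

\item[(E3)] Let $z^{(i)}$ be the worker-optimal equilibrium of $M-i$, completed by $h_i=\min_j(c_{ij}+v_j)$. It is an equilibrium of $M$, and $d(a,i)=z^{(i)}_a-z^{(i)}_i$ for all $a$. To see this, let $i$ hire its best worker and switch the matching along a tight path from her to an unemployed worker. This employs exactly one more worker and reverses the path, after which every agent has a tight path to $i$.

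\item[(E4)] If $k\ge1$, complete the firm-optimal equilibrium of $M-j$ by $v_j=\max(0,\max_i(h_i-c_{ij}))$. The same switching argument gives an equilibrium of $M$ with a tight path from $j$ to every agent, so $R_j=v_j-\min_ih_i$.
\end{itemize}

We also use the following facts about a random spanning tree whose probability is proportional to the product of its edge weights $w_e$ \citep[Chapters 2 and 4]{lp2016}. The normalizing constant is the determinant of the weighted Laplacian with one vertex removed (the matrix-tree theorem). An edge $e$ is present with probability $w_e$ times the effective resistance between its ends (Kirchhoff). This resistance is at most $\sum_f\theta_f^2/w_f$ for any unit flow $\theta$ between them (Thomson). The tree path from one vertex to another is distributed as the loop erasure of the weighted random walk from the first, stopped at the second (Wilson).

\section{A sharp law of one price}\label{sec:main}

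Let $q(s)=\inf\{x:\PP(\alpha_{ij}\ge1-x)\ge s\}$. Let $\Gamma_r$ be a sum of $r$ independent standard exponentials, and put $Z_r=\log(r/\Gamma_r)$. Thus $Z_1$ is standard Gumbel. Let $Z$ be a further, independent standard Gumbel variable.

\begin{theorem}\label{th:limit}
Suppose that near $1$ the distribution $G$ has a continuous density $g$, with $g(1)>0$. Let $k$ be fixed or tend to infinity, and in the latter case read $Z_k=Z_{k+1}=0$. Then, as $n\to\infty$:
\begin{enumerate}
\item For profits,
\[
g(1)m\left[D^F-q\Big(\frac{\log n+\log\log n}{m}\Big)-q\Big(\frac1m\log\frac m{k+1}\Big)\right]\Rightarrow Z+Z_{k+1}.
\]
\item For salaries, $D^W$ has the same law as $D^F$ if $k=0$, and otherwise
\[
g(1)m\left[D^W-q\Big(\frac{\log n}{m}\Big)-q\Big(\frac1m\log\frac mk\Big)\right]\Rightarrow Z+Z_k.
\]
\end{enumerate}
\end{theorem}

Every sequence $k(n)$ has a subsequence of one of these two kinds, and $q(s)\sim s/g(1)$ as $s\to0$. The first-order formula of the introduction therefore holds for all $k(n)$. In a balanced uniform market the theorem reads
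\[
nD^W-2\log n-\log\log n\Rightarrow Z+Z_1 .
\]

\begin{theorem}\label{th:free}
For every $\beta>0$ there is a constant $C$ with the following property. Let $n\ge2$, let $k\ge0$, let $G$ be any distribution on $[0,1]$, and suppose $\PP(\alpha_{ij}\ge1-Q)\ge C\log n/m$. Then with probability at least $1-n^{-\beta}$, every core allocation satisfies $u_i+v_j\ge1-2Q$ for all $i,j$. On this event $D^F\le2Q$ and $D^W\le2Q$.
\end{theorem}

\subsection{Choice probabilities}

Call a cost law \textbf{smooth} if it has a bounded, continuous, positive density on $[0,\infty)$. Write $\PP(c>x)=e^{-\Lambda(x)}$ and $\lambda=\Lambda'$; both $\Lambda$ and $\lambda$ vanish for $x<0$. Consider a new agent with fresh costs $c_j$ who faces prices $y_j$, and let $H=\min_j(c_j+y_j)$. Define
\[
N(x)=\sum_j\Lambda(x-y_j),\qquad S(x)=e^{-N(x)}=\PP(H>x).
\]
Note that $N(H)$ is standard exponential. The probability of choosing $j$, and its derivatives for $l\neq j$, are
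\begin{align}
p_j&=\int\lambda(x-y_j)S(x)\,dx=\EE\Lambda(H-y_j),\label{eq:p}\\
w_{jl}&=\frac{\partial p_j}{\partial y_l}=\int\lambda(x-y_j)\lambda(x-y_l)S(x)\,dx.\label{eq:w}
\end{align}

\begin{claim}\label{cl:dirichlet}
Let the cost law be smooth.
\begin{enumerate}
\item Let $k\ge1$, let $(h,v)$ be worker-optimal, and take $y=v$. We may write
\[
p_j=\min(E_j,T)/\sigma,
\]
where $E_1,\dots,E_m$ are independent standard exponentials, $T$ is the $k$-th largest of them, and $\sigma=\sum_j\min(E_j,T)$ is distributed as $\Gamma_{n+1}$.

Each firm is tight with exactly two workers. If the unemployed workers are merged into one vertex, these pairs form a spanning tree, which given $v$ is the random spanning tree with weights $w$. Given also the tree, the outlays are independent, with densities proportional to the integrands in \eqref{eq:w}. Given also the outlays, the remaining costs are independent and conditioned only on $c_{ij}>h_i-v_j$.

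\item Let $k\ge0$, let $(h,v)$ be firm-optimal, and take $y=-h$. Give the new agent, now a worker, the option of staying out. That is, restrict the integrals in \eqref{eq:p} and \eqref{eq:w} to $x<0$, and put $p_0=S(0)$. Then $(p_1,\dots,p_n,p_0)$ has the Dirichlet law with parameters $(1,\dots,1,k+1)$.
\end{enumerate}
\end{claim}

\begin{proof}
For part 1, merge the unemployed workers. Almost surely the graph of tight firm-worker pairs has no cycle, since a cycle forces an alternating sum of distinct costs to vanish. Similarly, employed workers have positive salaries. By (E2) the graph is connected and each firm has degree at least two. It has $2n+1$ vertices and hence $2n$ edges, so each firm has degree exactly two. Conversely, any such tree of tight pairs, with all other constraints satisfied, certifies the worker-optimal equilibrium.

Fix the set $J$ of employed workers and the tree. The linear map from $(h,v_J)$ to the $2n$ tight costs has determinant $\pm1$. A firm $i$ that is tight with $j$ and $l$ contributes two densities and $m-2$ survival probabilities, with product $\lambda(h_i-v_j)\lambda(h_i-v_l)S(h_i)$. This proves the conditional statements.

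Now integrate out $h$, and sum over the trees and the $n!$ ways to label their edges by firms. By the matrix-tree theorem, \eqref{eq:w} and $\sum_jp_j=1$, the density of $v_J$ on $(0,\infty)^J$ is
\[
n!\,\det(-\partial p_J/\partial v_J).
\]
The Jacobian is negative definite on a convex domain, so $v_J\mapsto p_J$ is injective. Thus $p_J$ has density $n!$ on its image. Since $\EE\Lambda(H-y)$ decreases in $y$, the image lies in the region $0<p_j<(1-\sum_{l\in J}p_l)/k$, $j\in J$.

On the event that $J$ indexes the $n$ smallest exponentials, $(E_J,T)$ has density $ke^{-\sigma}$. In the variables $(E_J/\sigma,\sigma)$ this becomes $\sigma^ne^{-\sigma}$. So $E_J/\sigma$ has density $n!$ on the whole region. Summed over $J$, both laws have mass one, and hence they coincide.

For part 2, exchange the roles of the two sides and add a vertex $0$, joined to the workers with zero salary. The same count shows that each employed worker is an edge of a spanning tree on $\{0,1,\dots,n\}$, and that each unemployed worker is joined only to $0$. An unemployed worker contributes the factor $p_0$. An edge $\{i,i'\}$ contributes $w_{ii'}$, and an edge $\{i,0\}$ contributes $\lambda(-y_i)S(0)=\partial p_0/\partial y_i$. The density of $y$ is therefore
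\[
\frac{m!}{k!}\,p_0^k\,\det\big(-\partial(p_1,\dots,p_n)/\partial y\big).
\]
So $p$ has density $(m!/k!)p_0^k$ on a subset of the simplex. This is the Dirichlet density, and the subset must have full measure.
\end{proof}

\subsection{A bound for every distribution}

\begin{proof}[Proof of Theorem~\ref{th:free}]
We prove that for any law of nonnegative costs with $\PP(c\le Q)\ge C\log n/m$,
\begin{equation}\label{eq:crude}
\PP\big(d(i,j)\le2Q\text{ for all firms $i$ and workers $j$}\big)\ge1-n^{-\beta}.
\end{equation}
The bounds on $D^F$ and $D^W$ follow because $v_{\mu(i)}\le h_i$. Assume first that the law is smooth.

\emph{The case $k\ge n$.} The $k+1$ workers unemployed in $M-i$ are independent of the costs of $i$, and by (E3) all but one of them are unemployed in $M$. Split them into two groups of size at least $k/2\ge m/4$. Except with probability $2n^{-C/4}$, each group contains a worker with $c_{ij}\le Q$. Then $h_i\le Q$ in every equilibrium, and a union bound over $i$ finishes this case.

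\emph{The case $1\le k<n$.} The hypothesis forces $C\log n\le2n$, so we may assume that $n$ is large. Fix $i$ and $j$, and apply Claim~\ref{cl:dirichlet} to $M-\{i,j\}$. There is an absolute constant $\gamma>0$ such that, except with probability $n^{-\beta-3}$, we have $\sigma\ge n/2$, $\max_lE_l\le(\beta+5)\log n$, and any set of at most $\gamma m$ of the $E_l$ has sum less than $n/4$. For the last statement, bound the sum by $\gamma ms+\sum_l(E_l-s)_+$ with $s$ a large constant, and use Chernoff's inequality.

Let $t$ be the median of $H$. Applying \eqref{eq:p} to an unemployed worker gives $\Lambda(t)\le2\max_l p_l$, so $t\le Q$ if $C$ is large. The workers with salary at most $t$ are chosen with total probability at least $1/2$, so there are more than $\gamma m$ of them. Except with probability $n^{-\gamma C}$, one of them has $c_{il}\le Q$.

Take a union bound over all pairs $(i,j)$, and use the pair $j=\mu(i)$. By (E1), salaries in any equilibrium of $M$ are at most the worker-optimal salaries of $M-\{i,j\}$. Hence $h_i\le2Q$.

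\emph{The case $k=0$.} Apply the previous case, with $\beta+2$, to every $M-i'$. We get $h_i^{(i')}\le2Q$ for all $i\ne i'$. The only arc into $i'$ comes from $j=\mu(i')$, so (E3) gives $d(i,j)=h^{(i')}_i-v^{(i')}_j\le2Q$. For matched pairs, $d(i,\mu(i))=c_{i\mu(i)}\le h_i^{(i')}\le2Q$.

\emph{General laws.} Add to each cost an independent noise with a continuous density supported in $[0,\delta]$, and with probability $\delta$ replace the result by a standard exponential. The new law is smooth and satisfies the hypothesis with $Q+\delta$ and $C/2$. It remains to let $\delta\to0$, which is legitimate because $d$ is continuous in the cost matrix. Indeed, along any convergent sequence of matrices some matching is cheapest infinitely often and in the limit, and for a fixed matching $d$ is a minimum of finitely many path lengths.
\end{proof}

\subsection{Salaries}

We turn to Theorem~\ref{th:limit}. For the rest of this section, costs and payoffs are multiplied by $g(1)m$. For random quantities, $o(\cdot)$ and $O(\cdot)$ are meant in probability.

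We first reduce to smooth laws, depending on $n$, such that
\begin{equation}\label{eq:regular}
|m\lambda(x)-1|\le\varepsilon\quad\text{for all }x\ge0,\qquad\varepsilon=\varepsilon_n\to0.
\end{equation}
Let $C$ be the constant in \eqref{eq:crude} for $\beta=1$. The rescaled law satisfies \eqref{eq:regular} for $x\le5C\log n$. Extend $\lambda$ as a constant beyond that point, and couple the old and new costs so that they agree whenever either is below it.

By \eqref{eq:crude}, whp every equilibrium for the new costs has $h_i-v_j\le4C\log n$ for all $i,j$. Each is then an equilibrium for the old costs, with all altered constraints strictly slack. There are no other old equilibria, because a segment leaving the new set inside the old one would have to make an altered constraint tight. So we may assume \eqref{eq:regular}. We also record that all differences $z_a-z_b$, in all equilibria, are $O(\log n)$.

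Put $\varphi=m\Lambda$ and let $\tau$ be its inverse on $[0,\infty)$. Both have derivative $1+o(1)$ there, and $\tau(s)=g(1)m\,q(s/m)+o(1)$ for $0\le s\le2\log n$. Deleting a bounded number of agents preserves \eqref{eq:regular} and changes $\tau$ by $o(1)$ in this range. A \emph{logistic} variable $\xi$ is one with $\PP(\xi>x)=1/(1+e^x)$. It is symmetric, and $\EE(x-\xi)_+=\log(1+e^x)$.

\begin{claim}\label{cl:wages}
In the setting of Claim~\ref{cl:dirichlet}(1), let $\psi(x)=\int_x^\infty S$ and $\psi_j=\psi(v_j)$.
\begin{enumerate}
\item Uniformly in $j$, $\psi_j=(1+o(1))\frac mn\min(E_j,T)$.
\item If $s_n\to\infty$, then uniformly over $x$ with $N(x)\ge s_n$, we have $x=\bar v+\tau(N(x))+o(1)$ and $\psi(x)=(1+o(1))S(x)$.
\item $\max_jv_j-\bar v=\tau(\log n)-\log(m\min_jE_j)+o(1)$.
\item If $k=o(n)$, the empirical law of $v_j-\bar v$ and the law of $H-\bar v$ given $v$ both converge in probability to the logistic law.
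\item $\bar v=\tau(T)+o(1)$.
\end{enumerate}
\end{claim}

\begin{proof}
By \eqref{eq:p} and \eqref{eq:regular}, $mp_j=(1+o(1))\psi_j$. Since $\sigma/n\to1$, part 1 follows. Integrating $-S'(x)=\sum_j\lambda(x-v_j)S(x)$ gives, uniformly in $x$,
\begin{equation}\label{eq:S}
S(x)=\frac{1+o(1)}m\sum_j\min(\psi(x),\psi_j).
\end{equation}
By the Glivenko--Cantelli theorem and the law of large numbers, $\frac1m\sum_j\min(s,E_j)=(1+o(1))(1-e^{-s})$ uniformly in $s>0$. The function $\chi=\frac nm\psi$ is at most $\chi(0)=(1+o(1))T$ on $[0,\infty)$, so there it satisfies $\chi'=-(1+o(1))(1-e^{-\chi})$. With $\ell(s)=\log(e^s-1)$, this says $(\ell\circ\chi)'=-1+o(1)$.

Let $x_0\ge0$ solve $\chi(x_0)=\min(1,\chi(0))$. Multiplying $s$ by $1+o(1)$ changes $\ell(s)$ by $o(1+s)$. Hence, uniformly in $j$,
\begin{equation}\label{eq:logistic}
v_j-x_0=X_j+o(1)(1+|X_j|),\qquad X_j=\ell(\min(1,T))-\ell(\min(E_j,T)).
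\end{equation}
The variables $\ell(E_j)$ are independent and logistic, and $|X_j|\le|\ell(1)-\ell(E_j)|$. So every empirical absolute moment of $v_j-\bar v$ is $O(1)$.

For $x\ge\bar v$, comparing $\varphi(x-v_j)$ with $\varphi(x-\bar v)$ gives
\[
|N(x)-\varphi(x-\bar v)|\le\frac\varepsilon m\sum_j|v_j-\bar v|+\frac1m\sum_j(v_j-x)_+ .
\]
The right side is $O(1)$, so $N(x)\to\infty$ forces $x-\bar v\to\infty$. The right side is then $o(1)$, and $N'=1+o(1)$ on $[x,\infty)$. This proves part 2. At $x=\max_jv_j$, equation \eqref{eq:S} gives $S(x)=(1+o(1))\frac mn\min_jE_j$, and part 3 follows.

Suppose $k=o(n)$. Then $T\to\infty$, and by \eqref{eq:logistic} the empirical law of $v_j-\bar v$ converges to the logistic law, with its moments. Hence $N(\bar v+x)\to\log(1+e^x)$, which proves part 4.

The convergence of $H-\bar v$ is uniformly integrable. Its upper tail is exponential, and $\PP(H\le\bar v-x\mid v)\le N(\bar v-x)=O(x^{-2})$ by the bound on the third moment. Applying \eqref{eq:p} to an unemployed worker, we get
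\[
mT/\sigma=\EE[\varphi(H)\mid v]=\varphi(\bar v)+\EE[H-\bar v\mid v]+O(\varepsilon)=\varphi(\bar v)+o(1).
\]
The left side is $T+o(1)$, because $T=\log(m/k)+O(1)$ and $m/\sigma=1+O(k/n+n^{-1/2})$. This proves part 5 when $k=o(n)$.

By passing to subsequences, it remains to treat $k/m\to\kappa>0$, where $T\to\log(1/\kappa)$. Subtract from \eqref{eq:logistic} the same equation for an unemployed worker, and average:
\[
\bar v=\frac1m\sum_j(\ell(T)-\ell(E_j))_++o(1)=T+o(1)=\tau(T)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}, part 2]
The case $k=0$ holds by symmetry. If $k\ge1$, then $D^W$ is the largest worker-optimal salary. The variable $m\min_jE_j$ is standard exponential and independent of $T-\min_jE_j$. Also $T-\log(m/k)\Rightarrow Z_k$, since $e^{-T}$ is the $k$-th smallest of $m$ uniform variables. Now add parts 3 and 5 of Claim~\ref{cl:wages}.
\end{proof}

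\subsection{The least profitable firm}\label{sec:plant}

In this subsection $k\ge1$ and $(h,v)$ is worker-optimal.

\begin{claim}\label{cl:first}
Uniformly in $x$, $\EE[\#\{i:h_i>x\}\mid v]\le(1+o(1))\,\psi(x)\,n\log n$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:dirichlet} and Kirchhoff's formula, the expectation is at most $(1+o(1))m^{-2}\psi(x)\sum\mathcal R_{jl}$. Here $\mathcal R$ is effective resistance, and the sum is over the at most $nm$ pairs of workers that include an employed one. By \eqref{eq:regular},
\begin{equation}\label{eq:wmin}
w_{jl}=(1+o(1))m^{-2}\min(\psi_j,\psi_l).
\end{equation}
Let $\delta=(\log n)^{-1/2}$. By Claim~\ref{cl:wages}(1), all but $o(m)$ workers have $\psi_j\ge\delta$. These include the unemployed, for whom $\psi_j$ is largest. Send a unit flow from $j$ to $l$, split equally among the two-edge paths through these workers. Thomson's principle gives
\[
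\mathcal R_{jl}\le(1+o(1))\,m\left(\frac1{\min(\psi_j,\delta)}+\frac1{\min(\psi_l,\delta)}\right).
\]
So the expectation is at most $(1+o(1))\psi(x)\big(2n/\delta+\sum_{j\text{ employed}}1/\psi_j\big)$. The $r$-th smallest $E_j$ is at least $\Gamma_r/m$, where the $\Gamma_r$ are the partial sums of the normalized exponential spacings. The last sum is therefore at most $(1+o(1))n\sum_{r\le n}1/\Gamma_r=(1+o(1))n\log n$.
\end{proof}

Let $L=\log n+\log\log n$, and fix $x\in\mathbb R$ and $\eta\in(0,1)$. Call firm $i$ \textbf{exposed} if no other firm is tight with its worker, and
\[
c_{i\mu(i)}\le(1-\eta)\log n,\qquad h_i\le3\log n,\qquad N(h_i)>L+x.
\]
Let $\Xi$ be the number of exposed firms, and put $\nu=(1-\eta)e^{-x}$.

We study exposed firms by planting them in a smaller market. Fix $r$ disjoint firm-worker pairs, called \emph{planted}. Let $M'$ be the market without them, and mark its quantities with primes. For a planted firm put $\hat h_i=\min_{j\in M'}(c_{ij}+v'_j)$, and define $t_0$ by
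\[
N'(t_0)=L+x-6r\log n/m
\]
(from here on $N'$ is the function $N$ of $M'$). Let $\cE$ be the event that every planted pair costs at most $(1-\eta)\log n$ and every planted firm has $\hat h_i>t_0$. Given $M'$, the $N'(\hat h_i)$ are independent standard exponentials. So $\cE$ is independent of $M'$ and of the other costs of the planted workers, and $\PP(\cE)\sim(\nu/nm)^r$.

\begin{claim}\label{cl:plant}
If the planted pairs are matched and their firms are exposed, then $\cE$ holds. Conversely, given $\cE$, whp the planted pairs are matched, their firms are exposed, $h_i=\hat h_i$ for these firms, and $\bar v=\bar v'+o(1)$.
\end{claim}

\begin{proof}
Suppose the planted pairs are matched and exposed. No other firm is tight with a planted worker, so by (E2) the restriction of $(h,v)$ is worker-optimal in $M'$, and $h_i=\hat h_i$. Each planted worker contributes at most $\Lambda(3\log n)\le6\log n/m$ to $N(h_i)$. Thus $\cE$ holds.

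Now condition on $\cE$. By Claim~\ref{cl:wages}, $\hat h_i=t_0+O(1)=\bar v'+(1+o(1))\log n$, which is whp below $3\log n$. Also $N'(\hat h_i)>L+x$ whp. Extend $(h',v')$ by giving each planted firm the outlay $\hat h_i$, and its partner the salary that makes the pair tight. Whp this salary exceeds $\bar v'+\frac\eta2\log n$.

Integrating Claim~\ref{cl:first} and using Claim~\ref{cl:wages}(2), we obtain
\begin{equation}\label{eq:excess}
\sum_{i\in M'}\Big(h'_i-\bar v'-\frac\eta4\log n\Big)_+=O(n^{1-\eta/5}).
\end{equation}
A cost is below $s$ with probability at most $2s_+/m$. So whp all constraints between planted workers and firms of $M'$ hold strictly. The constraints between different planted pairs fail to hold strictly with probability $O(\log n/m)$. The extension is therefore an equilibrium, it is worker-optimal by (E2), and the claim follows.
\end{proof}

Let $f$ be a uniformly bounded function of the market and of $r$ firms, invariant under relabeling. There are $(1+o(1))(nm)^r$ choices of ordered pairs to plant, so Claim~\ref{cl:plant} gives
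\begin{equation}\label{eq:palm}
\EE\sum_{\substack{i_1,\dots,i_r\\\text{distinct, exposed}}}f(M;i_1,\dots,i_r)=\nu^r\,\EE[f(M;\text{planted firms})\mid\cE]+o(1).
\end{equation}
Taking $f=1$ shows that $\Xi$ converges, with all moments, to a Poisson variable of mean $\nu$.

By Claims~\ref{cl:first} and~\ref{cl:wages}(2), on an event of probability $1-o(1)$ the expected number of all firms with $N(h_i)>L+x$ is at most $e^{-x}+o(1)$. Since $\Xi$ has bounded second moment, the exposed firms contribute $\nu+o(1)$ on that event. Hence
\begin{equation}\label{eq:unexposed}
\PP(\text{some unexposed firm has }N(h_i)>L+x)\le\eta e^{-x}+o(1).
\end{equation}
Letting $\eta\to0$ gives $N(\max_ih_i)-L\Rightarrow Z$, and so
\begin{equation}\label{eq:A}
\max_ih_i-\bar v-\tau(L)\Rightarrow Z.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:limit}, part 1, when $k\to\infty$]
By \eqref{eq:A} and Claim~\ref{cl:wages}(5), the largest worker-optimal outlay, minus $\tau(L)+\tau(\log\frac m{k+1})$, converges to $Z$. This holds both in $M$ and in $M-i$. Outlays are nonnegative, so the largest one in $M$ is an upper bound for $D^F$.

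For the lower bound, fix $\delta>0$ and put $\pi_r=1-e^{-r\Lambda(\delta)}$. Let $V_i$ indicate that $c_{ij}\le\delta$ for some worker $j$ unemployed in $M-i$, and let $V=\sum_iV_i$. Then $V_i$ is independent of $M-i$ and has mean $\pi_{k+1}$. By (E3), a worker unemployed in $M-i$ is unemployed in $M-\{i,i'\}$, so $\EE V_iV_{i'}\le\pi_{k+2}^2$ for $i\ne i'$. Since $n\pi_{k+1}\to\infty$ and $\pi_{k+2}/\pi_{k+1}\to1$, we get $V/\EE V\to1$ in $L^2$.

If $V_i=1$, then firm $i$ has outlay at most $\delta$ in $z^{(i)}$. Therefore, uniformly in $t$,
\[
\PP(D^F>t-\delta)+o(1)=\frac{\EE[V\mathbf 1\{D^F>t-\delta\}]}{\EE V}\ge\PP\Big(\max_{i\ne1}h_i^{(1)}>t\Big).
\]
Let $\delta\to0$.
\end{proof}

\subsection{Markets with bounded imbalance}

Now fix $k\ge0$. We will show that $D^F$ is asymptotically a sum of two independent terms, one for the least profitable firm and one for the most profitable. We begin by comparing the most profitable firm with a typical worker.

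\begin{claim}\label{cl:R}
For a fixed worker $j$, we have $R_j-\tau(\log n)\Rightarrow\xi-\log\Gamma_{k+1}$, where $\xi$ is logistic and independent of $\Gamma_{k+1}$.
\end{claim}

\begin{proof}
If $k=0$, apply (E3) with the two sides exchanged. Then $R_j=\max y-H$, where $y$ is the worker-optimal salary vector of a market with one surplus worker. Parts 3 and 4 of Claim~\ref{cl:wages} give the result.

If $k\ge1$, then (E4) gives $R_j=\max y-\min(H,0)$, where $-y$ is the vector of firm-optimal outlays of $M-j$. By Claim~\ref{cl:dirichlet}(2), $(p_1,\dots,p_n,p_0)$ is proportional to a vector $(E_1,\dots,E_n,\Gamma_k)$ with independent entries.

We follow the proof of Claim~\ref{cl:wages} with $\psi(x)=\int_x^0S$. Again $\psi(y_i)=(1+o(1))E_i$, and \eqref{eq:S} holds for $x<0$ with the extra term $p_0=O(1/n)$ on the right. So $(\ell\circ\psi)'=-1+o(1)$ where $\psi\ge n^{-1/2}$, and $(\ell\circ\psi)'\le-1+o(1)$ elsewhere. Hence \eqref{eq:logistic}, with $T=\infty$, holds for all but $o(n)$ of the $y_i$, and $|y_i-x_0|\le2(1+|X_i|)$ holds for all of them.

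As before, it follows that $H-\bar y$ is asymptotically logistic given $y$, and that $x=\bar y+\tau(N(x))+o(1)$ when $N(x)$ is of order $\log n$. At $x=\max y$, the modified \eqref{eq:S} gives
\[
S(x)=(1+o(1))\,(\Gamma_k+n\min_iE_i)/n .
\]
Thus $\max y-\bar y-\tau(\log n)\Rightarrow-\log\Gamma_{k+1}$. Since $\max y<0$, we also get $\bar y\to-\infty$, so $H<0$ whp. The claim follows.
\end{proof}

From now on $z=(h,v)$ denotes $z^{(1)}$, and $N,\psi$ refer to its salaries. Define
\[
Y_i=\frac1m\sum_jd(j,i),\qquad B=\max_iY_i,\qquad A=\max_{i\ne1}h_i-\bar v .
\]
The next claim compares all the equilibria $z^{(i)}$ at once. It implies that, up to a shift, they nearly agree on most workers.

\begin{claim}\label{cl:shape}
There is a set of $m-o(m)$ workers such that, uniformly over $j$ in this set and over all firms $i$,
\[
d(j,i)\le v_j-\bar v+Y_i+o(1).
\]
Moreover, $d(a,i)\le z_a-\bar v+Y_i+O(1)$ uniformly over all agents $a$ and firms $i$.
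\end{claim}

\begin{proof}
Let $\rho(a,b)=d(a,b)-z_a+z_b\ge0$ be the distance when arcs are measured by their slack at $z$. Let $j_1$ and $j_2$ be the best and second-best workers for firm $1$ at the salaries $v$. By Claim~\ref{cl:wages}(4), the slack $K$ of the arc $1\to j_2$ is $O(1)$.

Define $t$ by $\psi(t)=n^{-0.05}$. Call a worker \emph{low} if $v_j\le t$, and a firm \emph{high} if $h_i>t$. Recall that $\PP(j_1=j\mid v)=p_j$. By Claim~\ref{cl:wages}(1), the following all hold whp:
\begin{itemize}
\item $\max_j\psi_j\le2\log n$ and $\sum_j\psi_j\le2m$;
\item at least $m/4$ workers have $\psi_j\ge1$, and all but $2n^{0.95}$ workers are low;
\item $j_1$ is employed in $M-1$, and $\psi_{j_1}\ge1/\log n$.
\end{itemize}
Condition on $v$ and on the costs of firm $1$, and assume these properties.

\emph{Step 1: most workers have long tight paths.} Consider the tree of Claim~\ref{cl:dirichlet} for $M-1$. Call $j$ \emph{deep} if the tree path from $j$ to $j_1$ contains at least $n^{0.3}$ high firms. By the switching in (E3), $\rho(j,i')=0$ for every firm $i'$ on this path.

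By \eqref{eq:wmin}, the total weight at the vertex of $j$ is of order $\min(\psi_j,1)/m$. This includes the merged vertex, as $k$ is fixed. So every transition of the weighted walk has probability at most $\theta=O(\log n/n)$. From any other vertex, the walk steps to $j_1$ with probability $\Omega(1/(n\log n))$, so its expected time to reach $j_1$ is $O(n\log n)$.

Start the walk at $j\ne j_1$, erase loops as they form, and let $r=\lceil n^{0.4}\rceil$. Call a time a \emph{restart} if it is time zero, or if the walk lands on one of the first $r$ vertices of the current loop-erased path. The expected number of restarts is at most $1+r\theta\cdot O(n\log n)$. Suppose the final path has at most $r$ edges. Then the last erasure (or time zero, if there is none) was a restart, and $j_1$ was reached within $r$ further steps. By Wilson's theorem, the tree path has at most $r$ edges with probability at most
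\[
r\theta\,\big(1+r\theta\cdot O(n\log n)\big)=O(n^{-0.2}\log^3n).
\]
Given the tree, its firms are high independently, each with probability $\Omega(\psi(t)/\max_j\psi_j)=\Omega(n^{-0.05}/\log n)$. So each $j\ne j_1$ is deep with probability $1-o(1)$, uniformly in $j$. In particular $m-o(m)$ workers are deep, and whp $j_2$ is one of them.

\emph{Step 2: deep workers are nearly as close to each firm as any large set is.} Condition also on the tree and the outlays. The slacks of the non-tree arcs from firms other than $1$ are now independent. For an arc from a high firm to a low worker, the slack has hazard rate at least $1/(2m)$ on $(0,\infty)$.

For a firm $i$, let $s_i$ be the $\lceil n^{0.8}\rceil$-th smallest value of $\rho(l,i)$ over low workers $l$. We show that whp
\begin{equation}\label{eq:deep}
\rho(j,i)\le s_i+n^{-0.05}\qquad\text{for all deep $j$ and all $i$.}
\end{equation}
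Fix $j$ and $i$, and let $I$ be the set of high firms on the path of $j$. Delete the non-tree arcs leaving $I$, and let $J$ consist of the $\lceil n^{0.8}\rceil$ low workers closest to $i$ in the remaining digraph. This set is independent of the deleted slacks. At least $|I|(|J|-2)$ deleted arcs go from $I$ to $J$. So one of them has slack at most $n^{-0.05}$, except with probability $\exp(-\Omega(n^{0.05}))$.

If $\rho(j,i)\le s_i$ there is nothing to prove. Otherwise $\rho(i',i)>s_i$ for all $i'\in I$, so no path to $i$ of length at most $s_i$ uses a deleted arc. Every $l\in J$ then has $\rho(l,i)\le s_i$, and the arc just found gives the required bound. A union bound over $(j,i)$ proves \eqref{eq:deep}.

\emph{Step 3: conclusion.} Every agent $a$ has a tight path to firm $1$. Continuing through $j_2$ gives $\rho(a,i)\le K+s_i+o(1)$. On the other hand, $\rho(l,i)\ge s_i$ for all but $O(n^{0.95})$ workers $l$, and $\max_is_i=O(\log n)$. Hence, uniformly in $i$,
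\[
s_i\le\frac1m\sum_l\rho(l,i)+o(1)=Y_i-\bar v+h_i+o(1).
\]
Both statements now follow from $d(a,i)=z_a-h_i+\rho(a,i)$.
\end{proof}

Let $i^*$ be a firm with $Y_{i^*}=B$. We have $d(j,i^*)\le R_j$, and the numbers $d(j,i^*)-(v_j-\bar v+B)$ average to zero. By Claim~\ref{cl:shape}, the positive parts of $R_j-(v_j-\bar v+B)$ have average $o(1)$. Consequently
\begin{equation}\label{eq:L1}
\frac1m\sum_j\Big(\big|d(j,i^*)-(v_j-\bar v+B)\big|+\big|R_j-(v_j-\bar v+B)\big|\Big)=o(1).
\end{equation}
For a uniformly random worker $j$, then, $R_j=B+(v_j-\bar v)+o(1)$. Given the market, $v_j-\bar v$ is asymptotically logistic. The logistic characteristic function has no zeros, so we may divide by it in Claim~\ref{cl:R} and obtain
\begin{equation}\label{eq:B}
B-\tau(\log n)\Rightarrow-\log\Gamma_{k+1}.
\end{equation}

It remains to show that one equilibrium attains both $A$ and $B$, and that the two are asymptotically independent. Apply Section~\ref{sec:plant} to $M-1$, so that exposure and $\cE$ refer to that market. Let $M'$ now be $M$ without the planted pairs, with firm $1$ included, and let $z'$ be its equilibrium $z^{(1)}$. The event $\cE$ is still independent of $M'$. Formula \eqref{eq:palm} remains valid when $f$ also depends on the costs of firm $1$.

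\begin{claim}\label{cl:joint}
Given $\cE$, we have $B=B'+o(1)$. If $r=1$, the planted firm $i$ also satisfies $R_i=h_i-\bar v+B+o(1)$.
\end{claim}

\begin{proof}
Let $\Delta_j$ be functions of $M'$ with $\frac1m\sum_j|\Delta_j|=o(1)$. We first show that for a planted firm $i$,
\begin{equation}\label{eq:stable}
\min_{j\in M'}(c_{ij}+v'_j+\Delta_j)=\hat h_i+o(1).
\end{equation}
Given $M'$ and $\cE$, the probability that $c_{ij}+v_j'\le t_0+s$ is at most $2s/m$. So for fixed $s,\delta>0$, whp no worker with $|\Delta_j|>\delta$ has $c_{ij}+v'_j\le t_0+s+|\Delta_j|$. If this holds and $\hat h_i\le t_0+s$, the two minima differ by at most $\delta$. Since $\hat h_i-t_0=O(1)$, \eqref{eq:stable} follows.

Let $i^*$ attain $B'$, and let $z^*$ be the equilibrium $z^{(i^*)}$ of $M'$. By (E3), $z^*_a-\bar v^*=d'(a,i^*)-B'$. Extend $z^*$ as in Claim~\ref{cl:plant}: a planted firm gets the outlay $h_i^*=\min_{j\in M'}(c_{ij}+v^*_j)$, and its pair is made tight. By \eqref{eq:L1} and \eqref{eq:stable},
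\begin{equation}\label{eq:hstar}
h^*_i-\bar v^*=\hat h_i-\bar v'+o(1).
\end{equation}
So whp the planted salaries exceed $\bar v^*+\frac\eta2\log n$. For firms $i'$ of $M'$, Claim~\ref{cl:shape} gives $h^*_{i'}-\bar v^*\le h'_{i'}-\bar v'+O(1)$. Also $h_1'-\bar v'=O(1)$, so \eqref{eq:excess} holds with firm $1$ included. As in Claim~\ref{cl:plant}, whp the extension is an equilibrium of $M$ with the planted pairs matched. By (E1) we then have $d\le d'$ on $M'$, and the extension shows that $d(a,i^*)=d'(a,i^*)$ for $a\in M'$.

A planted worker reaches $M'$ through her employer at cost $O(\log n)$. Her distance to any firm of $M'$ is therefore at most $O(\log n)$, and by the extension her distance to $i^*$ is at least $B'$. So $Y_{i'}\le Y'_{i'}+o(1)$ uniformly over $i'\in M'$, and $Y_{i^*}=B'+o(1)$.

For a planted pair $(i,j)$, let $i'\in M'$ minimize $c_{i'j}$. Then $c_{i'j}=O(1)$, and $i'$ is uniform and independent of $M'$. By (E3) and Claim~\ref{cl:wages}(4), $Y'_{i'}=O(1)$. Hence $Y_i\le Y_{i'}+c_{i'j}\le O(1)$, whereas $B'\to\infty$. This proves $B=B'+o(1)$.

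Finally, if $r=1$, then whp
\[
h_i^*-h^*_{i^*}\le R_i\le\min_{j\in M'}(c_{ij}+R'_j).
\]
Both ends equal $\hat h_i-\bar v'+B'+o(1)$, the left by \eqref{eq:hstar} and the right by \eqref{eq:L1} and \eqref{eq:stable}. Claim~\ref{cl:plant} and the first part turn this into $h_i-\bar v+B+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}, part 1, when $k$ is fixed]
By Claim~\ref{cl:joint} and \eqref{eq:palm} with $r=1$, all exposed firms satisfy $R_i=h_i-\bar v+B+o(1)$. By \eqref{eq:unexposed}, except with probability $\eta e^{-x}+o(1)$, all other firms have $N(h_i)\le L+x$. This includes firm $1$, since $N(h_1)$ is standard exponential. For those firms, Claims~\ref{cl:wages}(2) and~\ref{cl:shape} give
\[
R_i\le\tau(L)+x+B+O(1),
\]
where the $O(1)$ term does not depend on $x$. By \eqref{eq:A}, $A-\tau(L)$ is tight. Letting $\eta\to0$ and then $x\to-\infty$, we conclude that
\[
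D^F=\max_iR_i=A+B+o(1).
\]

Next let $f\ge0$ be bounded and Lipschitz. By \eqref{eq:palm}, Claim~\ref{cl:joint} and \eqref{eq:B}, for every $r\ge0$,
\[
\EE\big[\Xi(\Xi-1)\cdots(\Xi-r+1)\,f(B-\tau(\log n))\big]\to\nu^r\,\EE f(-\log\Gamma_{k+1}).
\]
The Bonferroni inequalities give
\[
\EE\big[\mathbf 1\{\Xi=0\}f(B-\tau(\log n))\big]\to e^{-\nu}\,\EE f(-\log\Gamma_{k+1}).
\]
Using \eqref{eq:unexposed} and letting $\eta\to0$, we find that $(A-\tau(L),\,B-\tau(\log n))$ converges to the independent pair $(Z,-\log\Gamma_{k+1})$. Since $\tau(\log n)=\tau(\log\frac m{k+1})+\log(k+1)+o(1)$, the theorem follows.
\end{proof}

\section{Applications}\label{sec:applications}

We return to the original units.

\subsection{Unbalanced markets}

The bound of \citet{hr2014} limits the total salary of the long side to $O(\log^2n)$. Claim~\ref{cl:wages}(5), together with $T-\log(m/k)\Rightarrow Z_k$, gives its largest possible value.

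\begin{corollary}
Under the assumptions of Theorem~\ref{th:limit} with $k\ge1$, the worker-optimal salaries satisfy
\[
g(1)\Big[\sum_jv_j-m\,q\Big(\frac1m\log\frac mk\Big)\Big]\Rightarrow Z_k .
\]
\end{corollary}

\subsection{Unbounded distributions}

The constant in Theorem~\ref{th:free} does not depend on $G$, so the theorem applies to truncations of unbounded distributions. This determines exactly when the approximate law of one price holds.

\begin{corollary}
Let $G$ be any distribution on $[0,\infty)$, let $k=O(n)$, and put $U(t)=\inf\{x:G(x)\ge1-1/t\}$. Then $D^F+D^W\to0$ in probability if and only if $U(t^2)-U(t)\to0$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Whp no productivity exceeds $U(n^4)$. Cap the productivities at that value and apply Theorem~\ref{th:free}, after rescaling, with $Q=U(n^4)-U(\sqrt n)$. This $Q$ is a sum of three terms of the form $U(t^2)-U(t)$, which proves sufficiency.

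Conversely, every core allocation has $u_{i'}+v_j\ge\alpha_{i'j}$ for all pairs, and $u_i+v_{\mu(i)}\le\max_l\alpha_{il}$ for all $i$. Therefore
\[
D^F+D^W\ge\max_{i,j}\alpha_{ij}-\min_i\max_j\alpha_{ij}.
\]
Whp the first term is at least $U(n^{1.9})$. Each row has maximum at most $U(n)$ with probability bounded away from zero, so whp the second term is at most $U(n)$. Vanishing gaps thus force $U(n^{1.9})-U(n)\to0$. By monotonicity, $U(t^2)-U(t)\to0$.
\end{proof}

The condition holds for every bounded distribution and for the tail $\exp(-e^{x^2})$. It fails for Gaussian and exponential tails. In the exponential case, \citet{hr2014} conjectured that the firm-optimal salaries of a balanced market sum to $\Theta(n\log\log n)$. This is true, with constant one.

\begin{proposition}
In a balanced market with standard exponential productivities, the firm-optimal salaries sum to $n\log\log n+O(n)$, where the error is in probability.
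\end{proposition}

\begin{proof}
Some worker has zero salary, so all profits are positive. The proof of Claim~\ref{cl:dirichlet}(2) applies on the convex domain $u\in(0,\infty)^n$, because the density is bounded, continuous and positive at every value that a tight pair can take. So $(p_1,\dots,p_n,p_0)$ is uniform on the simplex. With $a_i=e^{-u_i}$ and $s=\sum_ia_i$,
\[
p_0=\prod_i(1-a_i),\qquad p_i=a_i\int_0^1\prod_{i'\ne i}(1-a_{i'}t)\,dt\ge\frac{a_i}{2\max(1,s)}.
\]
Thus $s\le-\log p_0=\log n+O(1)$ and $\max_ia_i=O(\log^2n/n)$. The formula for $p_0$ now gives $s\sim\log n$. Since also $p_i\le a_i/(s-1)$, each $a_i$ is within a constant factor of $p_i\log n$. As $\sum_i\log(np_i)=O(n)$, we get
\[
\sum_iu_i=n\log n-n\log\log n+O(n).
\]
The total surplus is at most the sum of the row maxima. It is at least the value of the greedy matching, which is a sum of independent maxima of $n,n-1,\dots,1$ exponentials. Both are $n\log n+O(n)$, and subtracting the profits gives the result.
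\end{proof}

\section{Conclusion}\label{sec:conclusion}

In the model of Hassidim and Romm, the largest payoff gap in the core is a sum of two independent contributions, from the best-placed and the worst-placed agent on that side. The density affects the centering through its upper quantiles, but affects the fluctuations only through $g(1)$.

Two questions remain open. When the density vanishes or diverges at $1$, Theorem~\ref{th:free} gives an upper bound but not the sharp constant or the limit law. We have also studied only the most unequal core allocation, and it would be interesting to find the corresponding law for the most equal one.

\end{document}
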